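\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmi}[thm]{Reminder}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\GG}{\mathcal G}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Gdim}{Gdim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}

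\begin{document}
\title{\textbf{Quasi-Gorenstein Rings and the $G$-Dimension of the Canonical Module}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a local ring whose top local cohomology module is Gorenstein injective is quasi-Gorenstein. In fact, a canonical module that is a $(d+1)$-th syzygy over a $d$-dimensional local ring is free. For rings containing $\mathbb Q$ or $\mathbb F_2$, we prove that a canonical module of finite $G$-dimension is free, which answers a question of Tavanfar and Tousi for these rings.
\end{abstract}

{\let\thefootnote\relax\footnotetext{Mathematics Subject Classification. 13H10, 13D05, 13D45.}}
{\let\thefootnote\relax\footnotetext{Key words and phrases. Canonical module, $G$-dimension, local Picard group, quasi-Gorenstein ring, syzygy.}}

\section{Introduction}

In this paper $(R,\m,k)$ denotes a commutative Noetherian local ring of dimension $d$ and depth $t$, and $U$ is its punctured spectrum. A canonical module for $R$ is a finitely generated module $\omega=\omega_R$ with Matlis dual $H^d_\m(R)$. The ring is quasi-Gorenstein if $H^d_\m(R)\cong \mathrm E(k)$, that is, if $R$ is its own canonical module.

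By a theorem of Aoyama \cite[Theorem 3]{Ao80}, $R$ is quasi-Gorenstein once $H^d_\m(R)$ has finite injective dimension. The analogue for Gorenstein injective dimension holds for Cohen-Macaulay rings, by work of Yoshizawa \cite{Yo} and of Rahro Zargar and Zakeri \cite{ZZ}. Tavanfar and Tousi \cite[Theorem 1.5]{TT} proved it for arbitrary local rings under the additional hypothesis
\begin{equation}\label{TText}
\Ext^i_{\widehat R}(\omega_{\widehat R},\omega_{\widehat R})=0\qquad\text{for }1\le i\le\depth\omega_{\widehat R}.
\end{equation}
They asked whether this hypothesis can be removed, that is, whether a canonical module of finite $G$-dimension is always free \cite[Question 4.8]{TT}. We know of no later progress on this question, even for totally reflexive canonical modules. Our first result settles that case.

\begin{thm}\label{I1} (See Theorem \ref{char}) $R$ is quasi-Gorenstein if and only if $H^d_\m(R)$ is Gorenstein injective.
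\end{thm}

This contains the theorem of Tavanfar and Tousi, because their hypotheses force $\omega_{\widehat R}$ to be totally reflexive (Remark \ref{recover}).

Much less than total reflexivity is needed. We call $M$ a $q$-th syzygy if there is an exact sequence $0\to M\to T^0\to\cdots\to T^{q-1}$ with each $T^i$ finitely generated and free. Foxby \cite{Fo} showed that the canonical module of a Cohen-Macaulay ring is $q$-torsionfree exactly when the ring is Gorenstein in codimension less than $q$. Endo, Ghezzi, Goto, Hong, Iai, Kobayashi, Matsuoka and Takahashi \cite{E+} extended this to arbitrary local rings, assuming for $q\ge3$ that $\omega$ satisfies Serre's condition $S_q$. The next theorem makes no such assumption.

\begin{thm}\label{I2} (See Theorem \ref{syz}) If $R$ has a canonical module $\omega$ that is a $q$-th syzygy, then $R_\p$ is quasi-Gorenstein for every $\p\in\Supp\omega$ with $\hgt\p<q$. In particular, $\omega\cong R$ if $\omega$ is a $(d+1)$-th syzygy.
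\end{thm}

The bound $d+1$ is sharp: by Foxby's theorem, $\omega$ is a $d$-th syzygy over every Cohen-Macaulay ring that is Gorenstein on $U$. For finite Gorenstein injective dimension we remove (\ref{TText}) altogether in the following cases.

\begin{thm}\label{I3} (See Theorem \ref{char}) Suppose that $R$ contains $\mathbb Q$ or $\mathbb F_2$, or that $R$ is $F$-pure, or that $d\le3$. Then $R$ is quasi-Gorenstein if and only if $H^d_\m(R)$ has finite Gorenstein injective dimension.
\end{thm}

We do not settle the question in full for odd or mixed characteristic. There we show that the only possible obstruction is $p$-power torsion in a local Picard group (Theorem \ref{general}).

In Section 2 we reduce to the case where $\omega$ is invertible on $U$, and we factor the map from $\omega$ to the dualizing complex through a free complex $P$ of length at most $d-2$. In Section 3 we show that $P$ is short enough for a line bundle to split off after passing to a Cohen-Macaulay cover of $R$. In Section 4 we descend to $R$. The covers come from the theorems of Hochster--Huneke \cite{HH} and Bhatt \cite{Bh} on absolute integral closures, and from Roberts's use of resolutions of singularities as Cohen-Macaulay complexes \cite{Ro}. Bhatt and de Jong \cite{BdJ} used vanishing theorems of this kind to study line bundles on punctured spectra, and also met a $p$-power torsion obstruction. Section 5 contains the main theorems.

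\section{Syzygies and the canonical module}

Complexes are graded cohomologically. Tensor products and pull-backs of complexes are derived, and maps of complexes are taken in the derived category. A complex of finite free modules is minimal if its differentials have entries in $\m$.

\begin{rmi}\label{rem} We collect the standard facts that we use.
\begin{enumerate}
\item[(i)] \cite{Ao83} The module $\omega$ satisfies $S_2$, and its associated primes are the primes $\p$ with $\dim R/\p=d$. If $\p\in\Supp\omega$, then $\omega_\p$ is a canonical module for $R_\p$. A free canonical module has rank one, as one sees at a minimal prime of its support.
\item[(ii)] There is a flat local map $R\to R'$ such that $R'$ is complete, $\m R'$ is its maximal ideal, and $R'/\m R'$ is algebraically closed \cite[$0_{\rm III}$, 10.3.1]{EGA}. Then $\omega\otimes_RR'$ is a canonical module for $R'$, with the same depth and $G$-dimension as $\omega$.
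\item[(iii)] \cite{Ch} Finite $G$-dimension is preserved by localization. Suppose that $g=\Gdim\omega$ is finite. Then $g=t-\depth\omega$, the complex $X=\RHom(\omega,R)$ has its top cohomology in degree $g$, and $\omega\cong\RHom(X,R)$. If $g=0$, then $\omega$ is a $q$-th syzygy for every $q$.
\item[(iv)] \cite{Ha} If $t\ge2$, then $U$ is connected. If $R$ satisfies $S_2$, then any two minimal primes are joined by a chain of minimal primes in which consecutive members lie in a common prime of height at most one. If $R$ is moreover catenary, it is equidimensional.
\end{enumerate}
\end{rmi}

For syzygies, the following well-known lemma replaces the depth formula in (iii).

\begin{lem}\label{depth} A non-zero $(t+2)$-th syzygy $M$ has depth at most $t$.
\end{lem}
\begin{proof}
Take an exact sequence $0\to M\to T^0\to\cdots\to T^{t+1}$ with $T$ minimal, and let $G$ be the image of $T^0\to T^1$. The module $T^1/G$ is a $t$-th syzygy, so it has depth at least $t$. Hence $H^t_\m(G)\to H^t_\m(T^1)$ is injective. If $\depth M>t$, then $H^t_\m(T^0)\to H^t_\m(G)$ is injective too. But the composite kills the non-zero socle of $H^t_\m(T^0)$.
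\end{proof}

\begin{defi}\label{crit} We say that $R$ is \emph{critical of index $g$} if the following conditions hold.
\begin{enumerate}
\item[(a)] $R$ is complete and satisfies $S_2$, $k$ is algebraically closed, and $0\le g\le t-2$ and $t<d$.
\item[(b)] $L:=\omega|_U$ is invertible.
\item[(c)] There is a minimal complex $T=(T^{-g}\to\cdots\to T^d)$ of finite free modules with $H^0(T)=\omega$ and $H^i(T)=0$ for $i\ne0,d$.
\end{enumerate}
\end{defi}

For such a ring, $R=\Gamma(U,\OO_U)$ and $\omega=\Gamma(U,L)$. So $\omega$ is free if and only if $L$ is trivial.

\begin{lem}\label{reduce} Assume that $\omega$ is a $(d+1)$-th syzygy (respectively, has finite $G$-dimension). Let $\p$ be minimal among the primes at which $\omega$ is not free. Then the ring $(R_\p)'$ of Reminder \ref{rem}(ii) is critical of index $0$ (respectively, $\Gdim\omega_\p$), and its canonical module is not free.
\end{lem}
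\begin{proof}
Both hypotheses pass to $(R_\p)'$, so we replace $R$ by this ring. Then $\omega$ is not free, but it is locally free on $U$.

Suppose that $R$ is Cohen-Macaulay. Then $\omega$ is a $(d+1)$-th syzygy under either hypothesis. So it embeds in a free module with a cokernel $G$ that is zero or maximal Cohen-Macaulay. Since $\Ext^1(G,\omega)=0$, the embedding splits, a contradiction. Thus $t<d$.

Lemma \ref{depth} or Reminder \ref{rem}(iii) gives $t\ge\depth\omega\ge\min\{2,d\}$. Hence $t\ge\depth\omega\ge2$. So $U$ is connected and $L$ has constant rank one. Therefore $R$ is quasi-Gorenstein at each point of $U$, and it satisfies $S_2$.

Under the first hypothesis, (c) holds with $g=0$. Under the second, dualize a minimal free resolution of $\RHom(\omega,R)$ and discard the terms of degree greater than $d$. This gives (c) with $g=t-\depth\omega\le t-2$.
\end{proof}

\emph{From here to the end of Section 4, $R$ is critical of index $g$.} Let $D$ be the dualizing complex with $\RHom(k,D)=k[-d]$, and write $(-)^\dagger=\RHom(-,D)$. By local duality, $H^i(M^\dagger)$ is the Matlis dual of $H^{d-i}_\m(M)$. Set
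\[n:=d-t\ge1,\qquad\text{so that}\qquad g+n\le d-2 .\]
The cohomology of $D$ lies in degrees $0,\dots,n$, and there is a natural map $\varphi:\omega=H^0(D)\to D$. We put
\[P:=(T^{-g}\to\cdots\to T^n),\qquad N:=\coker(T^{-1}\to T^0),\qquad G:=N/\omega\subseteq T^1,\]
and we denote the natural map $\omega\to P$ by $\iota$.

\begin{lem}\label{factor} The following statements hold.
\begin{enumerate}
\item[(i)] There is a map $\rho:P\to D$ with $\rho\iota=\varphi$.
\item[(ii)] The modules $N$, $G$ and $T^1/G$ are locally free on $U$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The cone of $\iota$ is $K[-n]$, where $K=\coker(T^{n-1}\to T^n)$. The exact sequence $0\to K\to T^{n+1}\to\cdots\to T^d$ shows that $K$ is a $t$-th syzygy. The obstruction to finding $\rho$ lies in $\Ext^{n+1}(K,D)$, which is the Matlis dual of $H^{t-1}_\m(K)=0$.

(ii) Let $\p\in U$. Since $T_\p$ is perfect and $\omega_\p$ is free, $H^d(T)_\p$ has finite projective dimension. This dimension is at most $d-1$. So its $(d-1)$-th syzygy $(T^1/G)_\p$ is free, and hence so are $G_\p$ and $N_\p$.
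\end{proof}

\section{The canonical module and Cohen-Macaulay covers}

Let $C$ be a complex with cohomology bounded below. We say that $C$ has \emph{defect at most $c$} if
\[H^i_{\p R_\p}(C_\p)=0\qquad\text{for all }\p\in\Spec R\text{ and all }i<\hgt\p-c .\]
Equivalently, $\mathrm E(R/\p)$ occurs in the minimal injective resolution of $C$ only in degrees at least $\hgt\p-c$. For every finitely generated module $M$, the complex $M^\dagger$ has defect at most $0$, because
\[\RHom(k(\p),M^\dagger_\p)=\RHom(k(\p)\otimes M_\p,D_\p).\]
We also use the following condition on a complex $W$ with bounded, finitely generated cohomology:
\begin{enumerate}
\item[$(*)$] $H^i(W)=0$ for $i<0$, and for $i>0$ every prime in $\Supp H^i(W)$ has height at least $i+2$.
\end{enumerate}
By local duality, $M^\dagger$ satisfies $(*)$ whenever $\depth M_\p\ge\min\{2,\hgt\p\}$ for all $\p$. In particular $D$ satisfies $(*)$.

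\begin{lem}\label{extend} Let $C$ have defect at most $c$, where $c\in\{0,1\}$. The following maps are injective, and they are bijective if $c=0$.
\begin{enumerate}
\item[(i)] $\Hom(W,C)\to\Hom(H^0(W),C)$, where $W$ satisfies $(*)$.
\item[(ii)] $H^0(A\otimes C)\to H^0(U,A\otimes C)$, where $A$ is a bounded complex of finite free modules in degrees at least $2-d$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For $i>0$ we have $\Ext^j(H^i(W),C)=0$ when $j<i+2-c$. Hence $\Hom(\tau^{>0}W,C[j])=0$ for $j<2-c$.

(ii) We have $H^j_\m(A\otimes C)=0$ for $j<(2-d)+(d-c)=2-c$.
\end{proof}

\begin{defi} Let $\q$ be a prime of height at most one. A \emph{cover of $R/\q$} is a morphism $f:Z\to\Spec R$ of the following kind.
\begin{enumerate}
\item[(a)] If $\operatorname{char}k>0$, then $Z=\Spec B$, where $B$ is the $\m$-adic completion of an absolute integral closure $(R/\q)^+$.
\item[(b)] If $\operatorname{char}k=0$, then $Z$ is regular and integral, and $f$ is projective, surjective and generically finite over $\Spec R/\q$.
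\end{enumerate}
We write $Z^\circ=f^{-1}(U)$.
\end{defi}

In case (a), $B$ is local with residue field $k$, and the closed fibre of $f$ is a single point. In case (b), covers exist by Hironaka's theorem \cite{Hi}. Their closed fibres are connected, because $\Gamma(Z,\OO_Z)$ is a domain that is finite over the complete ring $R$, and is therefore local.

\begin{lem}\label{cover} Let $f$ be a cover of $R/\q$, and let $\MM$ be an invertible sheaf on $Z$. In case (b), assume that $\MM$ has degree zero on every curve in a fibre of $f$. Then $\mathrm R\Gamma(Z,\MM)$ has defect at most $\hgt\q$.
\end{lem}
\begin{proof}
(a) Here $\MM$ is trivial. The ring $(R/\q)^+$ is a big Cohen-Macaulay $R/\q$-algebra in characteristic $p$ \cite{HH}. In mixed characteristic, its $p$-adic completion is one \cite[Corollary 5.17]{Bh}. By \cite[Corollary 8.5.3]{BH}, every system of parameters of $R/\q$ is then regular on $B$. A prime $\p\supseteq\q$ contains $\hgt\p-\hgt\q$ members of such a system, and the claim follows.

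(b) We use relative Kawamata--Viehweg vanishing in the form proved by Murayama \cite[Theorem A]{Mu}. It applies to a proper surjection $f$ of integral Noetherian $\mathbb Q$-schemes, with regular source $Z$ and with a target that has a dualizing complex. It states that $R^if_*(\omega_Z\otimes\mathcal A)=0$ for $i>0$ if $\mathcal A$ is $f$-nef and $f$-big. The sheaf $\MM^{-1}$ is $f$-nef, and it is $f$-big because $f$ is generically finite onto its image. Grothendieck duality now gives
\[\mathrm R\Gamma(Z,\MM)\cong\Gamma(Z,\omega_Z\otimes\MM^{-1})^\dagger[\hgt\q].\qedhere\]
\end{proof}

We call an endomorphism $e$ of $f^*P$ \emph{admissible} if $e|_{Z^\circ}=\iota r\rho$ for some map $r:f^*D|_{Z^\circ}\to f^*L$ with $r\varphi=\mathrm{id}$. Here the pull-backs of $\iota$, $\rho$ and $\varphi$ keep their names.

\begin{prop}\label{split} Let $f$ be a cover of $R/\q$.
\begin{enumerate}
\item[(i)] There is at most one such map $r$, and at most one admissible endomorphism of $f^*P$.
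\item[(ii)] If $\hgt\q=0$, then an admissible endomorphism $e$ exists. Moreover, there are an invertible extension $\MM$ of $f^*L$ to $Z$ and maps
\[\MM\xrightarrow{\ \alpha\ }f^*P\xrightarrow{\ \beta\ }\MM\]
extending $\iota$ and $r\rho$, such that $\beta\alpha=\mathrm{id}$ and $\alpha\beta=e$.
\end{enumerate}
\end{prop}
\begin{proof}
The complex $C=\mathrm R\Gamma(Z^\circ,f^*L)$ has no local cohomology at $\m$. At the other primes it is locally isomorphic to $\mathrm R\Gamma(Z,\OO_Z)$. So it has defect at most $\hgt\q$. By adjunction, $r$ is the same as an extension of the natural map $\omega\to C$ along $\varphi$. By Lemma \ref{extend}(i), $r$ is unique, and it exists if $\hgt\q=0$.

The complex $P^*\otimes P$ lies in degrees at least $-(g+n)\ge2-d$. So Lemma \ref{extend}(ii) applies to it and to $\mathrm R\Gamma(Z,\OO_Z)$. Thus the restriction of endomorphisms of $f^*P$ from $Z$ to $Z^\circ$ is injective, and it is bijective if $\hgt\q=0$. This proves (i) and the existence of $e$.

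Now let $\hgt\q=0$. As $r\rho\iota=\mathrm{id}$, the endomorphism $e$ is idempotent on $Z^\circ$, hence on $Z$. It splits off a perfect summand $Q$ of $f^*P$ with $Q|_{Z^\circ}\cong f^*L$. Its determinant $\MM=\det Q$, in the sense of \cite{KM}, is an invertible extension of $f^*L$.

In case (b) we must check the hypothesis of Lemma \ref{cover}. The sheaf $\MM$ is trivial on the fibres over $U$. Let $\Gamma$ be the normalization of a curve in the closed fibre. Since $P$ is minimal, $f^*P|_\Gamma$ is a direct sum of shifts of trivial bundles. The cohomology sheaves of $Q|_\Gamma$ are therefore summands of trivial bundles, and $\deg\MM|_\Gamma=0$.

In both cases, then, $\mathrm R\Gamma(Z,\MM^{\pm1})$ has defect at most $0$. Lemma \ref{extend}(ii), with $A=P$ and $A=P^*$, extends $\iota$ and $r\rho$ to maps $\alpha$ and $\beta$. The two identities hold on $Z^\circ$, hence on $Z$.
\end{proof}

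For a closed point $z$ of $Z$, the fibre $e(z)$ is an endomorphism of the graded vector space $P\otimes k$. The next result says that it is always the same one.

\begin{prop}\label{const} There are $v\in T^0\otimes k$ and $w\in(T^0\otimes k)^*$ with $w(v)=1$ and with the following property. For every minimal prime $\p$, every cover $Z$ of $R/\p$ and every closed point $z\in Z$, the map $e(z)$ is zero outside degree $0$, and in degree $0$ it is $x\mapsto w(x)v$.
\end{prop}
\begin{proof}
By Proposition \ref{split}(ii), each $e(z)$ is an idempotent of rank one concentrated in degree $0$. It remains to compare these idempotents.

On a single cover, $e(z)$ does not depend on $z$. In case (a) there is only one closed point. In case (b), $e$ acts on the cohomology sheaves of the restriction of $f^*P$ to the reduced closed fibre. These are trivial bundles on a connected reduced projective $k$-scheme, so $e$ acts by constant matrices.

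Let $Z_1$ and $Z_2$ be covers of $R/\p_1$ and $R/\p_2$, where $\p_1$ and $\p_2$ are minimal primes contained in a prime $\q$ of height at most one. There is a cover $Z$ of $R/\q$ with $R$-morphisms to both. In case (a), complete the $R$-algebra maps $(R/\p_i)^+\to(R/\q)^+$ given by lying over. In case (b), take a closed point of the fibre of $Z_1\times_RZ_2$ over $\q$ and resolve its closure.

The two endomorphisms pulled back to $Z$ are admissible, so they are equal by Proposition \ref{split}(i). Evaluating at a closed point of $Z$ shows that $Z_1$ and $Z_2$ give the same idempotent. Reminder \ref{rem}(iv) completes the proof.
\end{proof}

\section{The canonical module and the local Picard group}

By Lemma \ref{factor}(ii) and flattening \cite[5.2.2]{RG}, there is an $\m$-primary ideal $\mathfrak a$ with the following property. On the blow-up $Y$ of $\mathfrak a$, the pull-backs of $N$ and $G$ become locally free after dividing by $\m$-torsion. Call these locally free sheaves $\NN$ and $\GG$. Then
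\[\LL:=\ker(\NN\to\GG)\]
is an invertible extension of $L$ to $Y$. Let $E$ be the reduced closed fibre of $Y$. Since $Y$ is proper over the local ring $R$, every non-empty closed subset of $Y$ meets $E$. As $T$ is minimal, $N\otimes k=T^0\otimes k$, and this space maps onto each fibre $\NN(y)$ with $y\in E$ closed.

\begin{prop}\label{fibre} For every closed point $y\in E$, the image of $v$ in $\NN(y)$ is a basis of $\LL(y)$, and $w$ factors through $\NN(y)$. In particular, $\LL|_E$ is trivial.
\end{prop}
\begin{proof}
Choose an irreducible component $Y_\p$ of $Y$ through $y$, with its reduced structure. It is birational to $\Spec R/\p$ for a minimal prime $\p$. We first find a local domain $V$ dominating $\OO_{Y_\p,y}$, together with an $R$-morphism from $\Spec V$ to a cover of $R/\p$.

If $\operatorname{char}k=0$, take a resolution of $Y_\p$ and its local ring at a closed point over $y$. If $\operatorname{char}k>0$, take a discrete valuation ring of the function field that dominates $\OO_{Y_\p,y}$. Extend it to a rank one valuation ring of the algebraic closure. This ring contains $(R/\p)^+$, so its $\m$-adic completion $V$ receives a local map from $B$.

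Pull back $\alpha$ and $\beta$ to $V$. We obtain a cycle $u\in T^0\otimes V$ and a linear form $\beta^0:N\otimes V\to V$ with $\beta^0(u)=1$. By Proposition \ref{const}, after rescaling, they reduce to $v$ and $w$.

The generic point of $\Spec V$ lies over $U$. So the free module $\NN\otimes V$ is the quotient of $N\otimes V$ by its torsion. Hence $\beta^0$ factors through $\NN\otimes V$, and the image of $u$ there is unimodular. By Lemma \ref{factor}(ii), $G\to T^1$ remains injective over the fraction field of $V$. Since $u$ is a cycle, it therefore maps to zero in $\GG\otimes V$. Thus its image generates $\LL\otimes V$. Reducing modulo the maximal ideal of $V$ gives the first two assertions.

Finally, $v$ defines a global section of $\NN|_E$. Its image in $\GG|_E$ vanishes at every closed point, so it is zero. Hence $v$ is a nowhere vanishing section of $\LL|_E$.
\end{proof}

\begin{cor}\label{gzero} The sheaf $L$ is trivial in each of the following cases.
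\begin{enumerate}
\item[(i)] $g=0$.
\item[(ii)] $w(\sigma)\ne0$ for some $\sigma\in\omega\subseteq N$.
\end{enumerate}
\end{cor}
\begin{proof}
(i) Here $\NN=T^0\otimes\OO_Y$. A lift $T^0\to R$ of $w$ induces a map $\LL\to\OO_Y$. This map is an isomorphism at every closed point of $E$, hence everywhere.

(ii) The element $\sigma$ gives a section of $\LL$ that vanishes at no closed point of $E$.
\end{proof}

For $g>0$ we have to pass from $E$ to its infinitesimal neighbourhoods. Here the characteristic matters.

\begin{prop}\label{torsion} If $\operatorname{char}k=p>0$, then the order of $L$ in $\Pic U$ is a power of $p$.
\end{prop}
\begin{proof}
Let $Y_j\subseteq Y$ be defined by $\mathfrak a^j\OO_Y=\OO_Y(j)$. By Serre vanishing, there is $j_0\ge1$ with $H^1(Y_1,\OO_{Y_1}(j))=0$ for all $j\ge j_0$.

Let $I$ be the nilradical of $Y_{j_0}$. The group sheaf $1+I$ has a finite filtration with quotients $I^i/I^{i+1}$, so a power of $p$ kills it. The same power kills the kernel of $\Pic Y_{j_0}\to\Pic E$. Hence $\LL^{p^a}$ is trivial on $Y_{j_0}$ for some $a$.

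For $j\ge j_0$, the obstruction to lifting a trivializing section from $Y_j$ to $Y_{j+1}$ lies in $H^1(Y_1,\OO_{Y_1}(j))=0$. By the theorem on formal functions, $\LL^{p^a}$ is trivial on $Y$.
\end{proof}

The next proof is a direct form of the principle that the local Picard scheme has tangent space $H^2_\m(R)$, and so is discrete when $t\ge3$; see \cite{Bo}.

\begin{prop}\label{zero} If $\operatorname{char}k=0$, then $L$ is trivial.
\end{prop}
\begin{proof}
By Corollary \ref{gzero}(i) we may assume that $g>0$. Then $t\ge3$, so $H^1(U,\OO_U)=0$.

Let $S$ be the $\m$-adic completion of $R[x]$. Then $S/\m S=k[x]$, and $S/(x-j)=R$ for each $j\in\mathbb Z$. Write $R$ as a quotient of $k[[\mathbf y]]$. Then $R\to S$ is a base change of the flat map of regular rings $k[[\mathbf y]]\to k[x][[\mathbf y]]$, so it has Cohen-Macaulay fibres. Thus $S$ satisfies $S_2$ and is a quotient of a regular ring. In particular, its local rings are catenary and equidimensional.

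By Proposition \ref{fibre}, $\LL$ is defined by a cocycle $(h_{ab})$ with $h_{ab}|_E=1$. The series
\[h_{ab}^x:=\sum_{i\ge0}\binom xi(h_{ab}-1)^i\]
is a finite sum modulo each power of $\m$, and it is again a cocycle. By Grothendieck's existence theorem, it defines an invertible sheaf on $Y\times_R\Spec S$ whose restriction to $x=j$ is $\LL^j$. Let $L'$ be the restriction of this sheaf to $U'=\Spec S\setminus V(\m S)$.

We claim that $H=H^1(U',L')$ is a finitely generated $S$-module. By Grothendieck's finiteness theorem \cite[9.5.2]{BS}, it suffices to check that
\[\depth S_\q+\hgt\big((\m S+\q)/\q\big)\ge3\qquad\text{for all }\q\in U'.\]
If $\hgt\q\ge2$, the two terms are at least $2$ and $1$. If $\hgt\q\le1$, they are at least $\hgt\q$ and $d-\hgt\q$. This proves the claim.

Consider the exact sequence $0\to L'\xrightarrow{x}L'\to\OO_U\to0$. Since $H^1(U,\OO_U)=0$, multiplication by $x$ on $H$ is surjective. By the claim, it is also injective. So the section $1$ of $\OO_U$ lifts to a section $\sigma$ of $L'$.

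Let $\Sigma$ be the closure in $\Spec S$ of the zero locus of $\sigma$. Its components have codimension at most one, and $\Sigma\cap V(x)\subseteq\{(\m,x)\}$. As $(\m,x)$ has height $d+1>2$, it does not lie in $\Sigma$. Thus $\Sigma$ meets the line $V(\m S)$ in a finite set. For all but finitely many $j\in\mathbb Z$, the closed set $\Sigma\cap V(x-j)$ therefore misses the closed point of $\Spec R$, and is empty. So $L^j$ is trivial for all these $j$. Taking two consecutive values of $j$ shows that $L$ is trivial.
\end{proof}

In characteristic $2$ the torsion of Proposition \ref{torsion} can be excluded, because squaring sections of $L$ is additive.

\begin{prop}\label{two} Suppose that $R$ contains $\mathbb F_2$ and that $\Gdim\omega=g$. Then $L$ is trivial.
\end{prop}
\begin{proof}
Take a cover $\Spec B$ of $R/\p$ for a minimal prime $\p$, and let $\lambda:B\to k$ be the residue map. Trivialize $\MM$ so that $\lambda\beta:P\to k$ is $w$. By Lemma \ref{extend}(ii), $\Gamma(Z^\circ,\OO_Z)=B$. So pulling back sections gives maps
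\[b:\omega\to B\qquad\text{and}\qquad b_2:\Gamma(U,L^2)\to B.\]
By Lemma \ref{extend}(i), $b$ extends to $\tilde b:D\to B$. The uniqueness of $r$ and Lemma \ref{extend}(ii) give $\beta=\tilde b\rho$. Hence $\lambda b=w|_\omega$. By Corollary \ref{gzero}(ii), it is enough to derive a contradiction from the assumption $\lambda b=0$.

Put $X=\RHom(\omega,R)$ and $C=\Hom(\omega,R)^\dagger$. The complex $C$ has defect at most $0$ and satisfies $(*)$, and $H^0(C)=\Gamma(U,L^2)$. So $b_2$ extends to a map $c:C\to B$. The modules $H^i(X)$ with $1\le i\le g$ have finite length. Dualizing $H^0(X)\to X$ therefore gives a triangle
\[X^\dagger\xrightarrow{\ \gamma\ }C\longrightarrow J\longrightarrow\]
in which $J$ has cohomology only in degrees at least $d-g-1\ge n+1$.

Since $D$ has finite injective dimension, evaluation gives $X^\dagger\cong\omega\otimes D$. So $H^i(X^\dagger)=0$ for $i>n$, while $H^i(X^\dagger)\cong H^i(C)$ for $i\le n$. Thus $X^\dagger$ satisfies $(*)$.

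We now compare $c\gamma$ with the product $b\cdot\tilde b:\omega\otimes D\to B$. Over $U$, each of them acts on $H^0(X^\dagger)$ by an isomorphism onto $L^2$ followed by pull-back of sections. The two isomorphisms differ by a unit of $R$, and $B$ has no $\m$-torsion. By Lemma \ref{extend}(i), the two maps differ by that unit. As $\lambda b=0$, we obtain
\begin{equation}\label{vanish}
\lambda c\gamma=0 .
\end{equation}

Let $F_*$ denote restriction of scalars along Frobenius. It preserves the defect. The squaring map $\omega\to F_*\Gamma(U,L^2)$ is $R$-linear, so it extends to a map $s:D\to F_*C$. The maps $(F_*c)s$ and $\mathrm{Frob}_B\circ\tilde b$ from $D$ to $F_*B$ agree on $\omega$, so they are equal by Lemma \ref{extend}(i). Consequently
\[F_*(\lambda c)\circ s\rho=\mathrm{Frob}_k\circ w,\]
and this map $P\to F_*k$ is non-zero because $P$ is minimal.

On the other hand, $P$ is a free complex in degrees at most $n$, so $\Hom(P,F_*J)=0$. Hence $s\rho$ factors through $F_*\gamma$, and $F_*(\lambda c)\circ s\rho=0$ by (\ref{vanish}). This is the desired contradiction.
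\end{proof}

\section{Characterizations of quasi-Gorenstein rings}

We return to an arbitrary Noetherian local ring $R$.

\begin{thm}\label{syz} If $R$ has a canonical module $\omega$ that is a $q$-th syzygy, then $R_\p$ is quasi-Gorenstein for every $\p\in\Supp\omega$ with $\hgt\p<q$.
\end{thm}
\begin{proof}
After localizing, we may assume that $\omega$ is a $(d+1)$-th syzygy, and we must show that it is free. Otherwise Lemma \ref{reduce} gives a critical ring of index $0$ whose canonical module is not free. This contradicts Corollary \ref{gzero}(i).
\end{proof}

\begin{thm}\label{general} Suppose that $R$ has a canonical module $\omega$ of finite $G$-dimension, and that $\p$ is minimal among the primes at which $\omega$ is not free. Then the following statements hold.
\begin{enumerate}
\item[(i)] $2\le\depth\omega_\p<\depth R_\p<\hgt\p$. In particular, $\hgt\p\ge4$.
\item[(ii)] The field $k(\p)$ has characteristic $p>0$, and $R_\p$ does not contain $\mathbb F_2$.
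\item[(iii)] On the punctured spectrum of $R_\p$, the module $\omega$ defines an invertible sheaf whose order is a power of $p$.
\item[(iv)] $R_\p$ is not $F$-pure.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{reduce}, $(R_\p)'$ is critical of index $g=\depth R_\p-\depth\omega_\p$, and its sheaf $L$ is not trivial. Corollary \ref{gzero}(i) gives $g>0$, which proves (i). Part (ii) follows from Propositions \ref{zero} and \ref{two}.

A power of $L$ is trivial exactly when its module of global sections is free. This condition descends along $R_\p\to(R_\p)'$, so (iii) follows from Proposition \ref{torsion}.

For (iv), replace $R$ by $R_\p$, and choose $a$ with $L^{p^a}$ trivial. Suppose that $R\to F^a_*R$ is pure. Then it is a filtered colimit of split injections, so $H^i_\m(\omega)$ embeds in $H^i_\m(\omega\otimes_RF^a_*R)$, where the tensor product is the ordinary one. On $U$, the module $\omega\otimes_RF^a_*R$ is $F^a_*(L^{p^a})\cong F^a_*\OO_U$. Hence $H^i_\m(\omega)$ embeds in $F^a_*H^i_\m(R)$ for $i\ge2$. This gives $\depth\omega\ge\depth R$, contrary to (i).
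\end{proof}

\begin{thm}\label{char} The following statements are equivalent.
\begin{enumerate}
\item[(i)] $R$ is quasi-Gorenstein.
\item[(ii)] $H^d_\m(R)$ is Gorenstein injective.
\item[(iii)] $H^d_\m(R)$ has finite Gorenstein injective dimension, and $\depth\omega_{\widehat R}\ge t$.
\item[(iv)] $\omega_{\widehat R}$ is a $(d+1)$-th syzygy.
\end{enumerate}
If $R$ contains $\mathbb Q$ or $\mathbb F_2$, or $R$ is $F$-pure, or $d\le3$, then they are also equivalent to:
\begin{enumerate}
\item[(v)] $H^d_\m(R)$ has finite Gorenstein injective dimension.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (i) implies all the other statements. We use the known fact that (v) implies $\Gdim_{\widehat R}\omega_{\widehat R}<\infty$. It follows from \cite[Lemma 3.5]{Sa} and \cite[4.16 and 4.24]{CFH}, as in the proof of \cite[Theorem 5.7]{TT}.

(ii)$\Rightarrow$(iv): For $i>0$, Matlis duality gives
\[\Ext^i_{\widehat R}(\omega_{\widehat R},\widehat R)\cong\Ext^i_R\big(\mathrm E(k),H^d_\m(R)\big)=0.\]
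So the finite number $\Gdim\omega_{\widehat R}$ is zero, and Reminder \ref{rem}(iii) applies.

(iii)$\Rightarrow$(iv): The depth formula in Reminder \ref{rem}(iii) gives $\Gdim\omega_{\widehat R}=0$.

(iv)$\Rightarrow$(i): Apply Theorem \ref{syz} to $\widehat R$.

(v)$\Rightarrow$(i): Each of the additional hypotheses passes to $\widehat R$ and to its localizations. By Theorem \ref{general}, there is no prime at which $\omega_{\widehat R}$ fails to be free.
\end{proof}

\begin{rem}\label{recover} The hypotheses of \cite[Theorem 1.5]{TT} imply condition (iii) above. To see this, assume that $R$ is complete, that $\Gdim\omega<\infty$ and that (\ref{TText}) holds, and put $s=\depth\omega$. The first step in the proof of \cite[Theorem 4.5]{TT} shows that $R\cong\Hom(\omega,\omega)$. So the cone of $R\to\RHom(\omega,\omega)$ has cohomology only in degrees greater than $s$. Therefore
\[H^s_\m(R)\cong\Hom\big(\omega,H^s_\m(\omega)\big)\ne0,\]
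and $t\le s$.
\end{rem}

By Theorem \ref{general}, what remains of \cite[Question 4.8]{TT} is the following, which we have not been able to decide.

\begin{ques} Let $R$ have odd or mixed characteristic, with residue characteristic $p$ and $d\ge4$. Suppose that $\omega$ has finite $G$-dimension, and that $\omega|_U$ is invertible of $p$-power order. Must $\omega$ be free?
\end{ques}

\end{document}
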